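\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Pk}{\mathbf{P}}
\newcommand{\Qk}{\mathbf{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
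\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Rule}{\mathsf{R}}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\TCI}{\Indep_{\Kk}}
\newcommand{\BCI}{\Indep^{\mathrm{B}}_{\Kk}}
\newcommand{\prt}{\operatorname{par}}
\newcommand{\id}{\mathrm{id}}

\title{The Transfer Principle for Conditional Independence with Non-Stochastic Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parameters, treatments and environments carry no distribution, but one would like to reason about them as one does about random variables. Forr\'e's transitional conditional independence makes the relevant statements precise, by asking for one Markov kernel that serves all values of the input $T$:
\[ X \TCI Y \mid Z \quad :\iff \quad \exists\, \Qk(X|Z):\; \Kk(X,Y,Z|T)=\Qk(X|Z)\otimes\Kk(Y,Z|T). \]
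It is known to satisfy asymmetric separoid rules. We determine when it inherits \emph{every} rule that is valid for a random input.

For weakly continuous kernels on a Polish input space, this happens if and only if the input space is $\sigma$-compact. Taken over all such spaces, the inherited rules are the only ones. On every other Polish space one explicit rule fails, although it is valid for all random variables. For kernels that are merely measurable, all rules are inherited if and only if the input space is countable.

The positive half rests on a theorem about sufficiency that needs no domination: on a $\sigma$-compact input space, a continuous model that satisfies a conditional independence under every prior has one kernel witnessing it for all inputs. The negative half rests on a finite list of conditional independences that forces arbitrary random variables to be Haar distributed on a compact Boolean ring.
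\end{abstract}

\tableofcontents

\section{Introduction}

Conditional independence is useful largely because it has a calculus. Dawid \cite{Daw79,Daw80} proposed to apply that calculus also to variables that are not random. Sufficiency of a statistic $S$ then reads $X \Indep \Theta \mid S$, with a parameter $\Theta$ on the right. The hypothesis that a response depends on a covariate in the same way in all regimes reads $Y \Indep T \mid X$, with a regime indicator $T$.

There is a tempting way to work with such statements. One pretends that the non-stochastic input is random, derives a conclusion by any argument that is valid for random variables, and then forgets the prior. We call the assertion that this is legitimate the \emph{transfer principle}. It needs a proof, because the conclusion claims one conditional distribution for all inputs, whereas the argument delivers one for each prior.

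So far the calculus has been extended one rule at a time. Constantinou and Dawid \cite{CD17} established the separoid rules of \cite{Daw01} under various restrictions. Forr\'e \cite{For21} introduced transitional conditional independence, proved left and right versions of these rules for it, deduced a global Markov property, and asked which further rules it satisfies. The separoid rules are far from all there is, see \cite{Stu92}, so a general principle is needed.

Such a principle is easy for countable input spaces and for dominated models, where one prior sees all inputs. Continuous interventions and deterministic mechanisms take us out of both cases. There is also a known obstacle: Blackwell and Ramamoorthi \cite{BR82} found a statistic that is sufficient under every prior without being sufficient. Their example does not refute the transfer principle, however. The premises of a rule already come with kernels that serve all inputs, and in the separoid rules the kernel of the conclusion is built from these and from disintegrations. The question is whether some such construction always exists.

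\paragraph*{Contributions}
We answer this question with a dichotomy, Theorem~\ref{thm:main}:
\begin{quote}
\emph{The transfer principle holds for all weakly continuous Markov kernels on a Polish input space $\Tcal$ if and only if $\Tcal$ is $\sigma$-compact.}
\end{quote}
It thus holds for inputs in $\R^d$, with or without an added observational regime, and no densities are required. It fails for inputs ranging over $\R^\N$, over an infinite-dimensional separable Banach space, or over all distributions on $\R$. Theorem~\ref{thm:complete} adds that the rules common to all the $\sigma$-compact cases are exactly the transferred ones. For this class of models, Forr\'e's question is thereby reduced entirely to the corresponding question about random variables.

Each half of the dichotomy needs a result of its own. For the positive half we show that the two quantifiers in ``for every prior there is a kernel'' can be exchanged, Theorem~\ref{thm:priors}. A minimax argument gives continuous forecasts that are approximately calibrated for all inputs in a compact set. Their averages converge almost surely, under every input, to the conditional expectation.

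For the negative half we exhibit a finite rule $\Rule$ that is valid for all random variables and fails for transitional conditional independence, Theorems~\ref{thm:sound} and~\ref{thm:fail}. Its premises force one variable to be a limit in probability of functions of another, and they leave the speed of convergence free. Expressing a limit by finitely many independence statements is the main difficulty. It is overcome by the rigidity statement in Proposition~\ref{prp:rigid}.

\paragraph*{Overview}
Section~\ref{sec:rules} defines rules and states the main results. Sections~\ref{sec:priors} and~\ref{sec:counter} contain the two halves, Section~\ref{sec:appl} gives applications, and Section~\ref{sec:comp} relates the results to earlier work. Section~\ref{sec:disc} lists open questions. The proofs of the main results are in the appendices.

\section{Rules of Transitional Conditional Independence}
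\label{sec:rules}

\paragraph*{Notations}
All variables take values in Polish spaces, which carry their Borel $\sigma$-algebras. The space $\Pcal(\Wcal)$ of probability measures on $\Wcal$ has the weak topology. The input space $\Tcal$ is non-empty, and Polish unless we say otherwise. For a Markov kernel $\Kk(W|T)$ from $\Tcal$ to $\Wcal$ we write $\Kk_t$ for the law at the input $t$ and $\E_t$ for its expectation. The kernel is \emph{Feller} if $t\mapsto\Kk_t$ is continuous. A \emph{prior} is an element of $\Pcal(\Tcal)$. As in \cite{For21}, $\otimes$ is the product of kernels and $\circ$ their composition. The symbol $\Indep$ without a subscript is ordinary conditional independence. Note that $X\Indep X\mid Z$ says that $X$ is almost surely a Borel function of $Z$.

\subsection{One Kernel, or One Kernel for Each Prior}

\begin{Def}[Transitional conditional independence, \cite{For21}]
We write $X \TCI Y\mid Z$ if there is a Markov kernel $\Qk(X|Z)$ such that for every $t\in\Tcal$:
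\begin{equation}\label{eq:fact}
\Kk_t(X,Y,Z)=\Qk(X|Z)\otimes\Kk_t(Y,Z).
\end{equation}
\end{Def}

\begin{Def}[Conditional independence under every prior]
We write $X\BCI Y\mid Z$ if for every prior $\pi$ we have $X\Indep (Y,T)\mid Z$ under the joint law $\Kk(X,Y,Z|T)\otimes\pi(T)$.
\end{Def}

\begin{Rem}[The order of the quantifiers]\label{rem:quant}
For a fixed prior $\pi$, the relation $X\Indep(Y,T)\mid Z$ holds if and only if some kernel $\Qk_\pi(X|Z)$ satisfies \eqref{eq:fact} for $\pi$-almost every $t$. To see this, take for $\Qk_\pi$ a regular conditional distribution of $X$ given $Z$, and test \eqref{eq:fact} on a countable generating algebra. So $\TCI$ implies $\BCI$, and the two differ only in whether the kernel may depend on the prior.
\end{Rem}

\subsection{Rules and Their Shifts}

\begin{Def}[Rules]
Let $V$ be a finite set of names and $\tau\notin V$ a name for the input. A \emph{statement} is a triple $(A,B,C)$ of subsets of $V\cup\{\tau\}$, not necessarily disjoint. Its \emph{shift} is $(A,B\cup\{\tau\},C)$. A \emph{rule} consists of finitely many statements, the premises, and one further statement, the conclusion.
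\begin{enumerate}
\item A rule is \emph{valid} if its premises imply its conclusion for all random variables $(X_i)_{i\in V\cup\{\tau\}}$, where $(A,B,C)$ is read as $X_A\Indep X_B\mid X_C$.
\item A rule is \emph{sound} if it is valid after all of its statements have been shifted.
\item A kernel $\Kk(X_V|T)$ \emph{obeys} a rule if the premises imply the conclusion when $(A,B,C)$ is read as $X_A\TCI X_B\mid X_C$, with $X_\tau:=T$.
\end{enumerate}
\end{Def}

The shift records that a transitional statement always includes independence from the input. The separoid rules of \cite{For21} are sound, while unrestricted Symmetry is valid but not sound. The transfer principle is the assertion that sound rules are obeyed.

\subsection{The Main Results}

The rule $\Rule$ in the next theorem is given in Definition~\ref{def:R}.

\begin{Thm}[Transfer dichotomy]\label{thm:main}
For a Polish space $\Tcal$ the following are equivalent:
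\begin{enumerate}
\item $\Tcal$ is $\sigma$-compact.
\item For every Feller kernel $\Kk(X,Y,Z|T)$ on $\Tcal$ we have:
\[ X\TCI Y\mid Z \quad\iff\quad X\BCI Y\mid Z. \]
\item Every Feller kernel on $\Tcal$ obeys every sound rule.
\item Every Feller kernel on $\Tcal$ obeys the rule $\Rule$.
\end{enumerate}
\end{Thm}

\begin{Thm}[There are no other rules]\label{thm:complete}
A rule is obeyed by all Feller kernels on all $\sigma$-compact Polish input spaces if and only if it is sound. The same holds with ``compact'' in place of ``$\sigma$-compact''.
\end{Thm}

\begin{Cor}[Measurable kernels]\label{cor:borel}
All Markov kernels on a standard Borel space $\Tcal$ obey all sound rules if and only if $\Tcal$ is countable.
\end{Cor}

These three statements are proven in Appendix~\ref{app:main}, from the results of the next two sections.

\section{From Priors to Markov Kernels}
\label{sec:priors}

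The positive half needs less than the Feller property. Piecewise continuity suffices, and nothing is asked of the variable $Y$.

\begin{Thm}[Exchanging the quantifiers]\label{thm:priors}
Let $\Tcal$ be a metrizable space and $\Kk(X,Y,Z|T)$ a Markov kernel on it. Assume that $\Tcal$ is the union of countably many compact sets on each of which $t\mapsto\Kk_t(X,Z)$ is continuous. Then:
\[ X\TCI Y\mid Z \quad\iff\quad X\BCI Y\mid Z. \]
The proof is given in Appendix~\ref{app:priors}.
\end{Thm}

\begin{Rem}[Why averages appear]
Fix a continuous $f$ with values in $[0,1]$. Given finitely many continuous test functions $h$, compactness provides a continuous $g$ such that $f(X)-g(Z)$ is almost orthogonal to every $h(Z)$, uniformly on a compact set of inputs. As more tests are added, these functions $g$ converge only weakly, under each input, to $\E_t[f(X)|Z]$. Passing to an almost surely convergent sequence of convex combinations would involve a choice that depends on $t$. We avoid this by adding each $g$ and its products with the earlier tests to the list of tests. The errors then behave like martingale differences under all inputs simultaneously, and the plain averages converge.
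\end{Rem}

\begin{Rem}[Discrete priors are not enough]
Let $\Tcal=[0,1]\cup\{2\}$. For $t\le1$ put $X=0$ and $Z=t$. For $t=2$ put $X=1$ and let $Z$ be uniform on $[0,1]$. This kernel is Feller, and under every countably supported prior $X$ is a function of $Z$. But no kernel $\Qk(X|Z)$ serves all inputs.
\end{Rem}

Theorem~\ref{thm:priors} can be combined with domination.

\begin{Cor}[Domination by a $\sigma$-compact submodel]\label{cor:dom}
Let the restriction of $\Kk$ to a subset $\Tcal_0$ of a Polish space $\Tcal$ satisfy the hypothesis of Theorem~\ref{thm:priors}. Assume that for every $s\in\Tcal$ there is a prior $\pi_s$ on $\Tcal_0$ with $\Kk_s(Z)\ll\Kk(Z|T)\circ\pi_s$. Then the equivalence of Theorem~\ref{thm:priors} holds on all of $\Tcal$.
\end{Cor}

For countable $\Tcal_0$ this includes the dominated case, since a dominated family is dominated by a countable mixture of its members, see \cite{HS49}.

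\section{A Sound Rule That Does Not Transfer}
\label{sec:counter}

\subsection{The Coin Statements}

Let $a,b,c,v,w$ be the coordinates of $\{0,1\}^5$, with arithmetic modulo $2$. Let $\Fcal$ be the set of the $256$ functions in the linear span of:
\[ a,\quad b,\quad c,\quad ab,\quad ac,\quad bc,\quad v,\quad w. \]
We introduce one variable $[f]$ for each $f\in\Fcal$.

\begin{Def}[Coin statements]
The \emph{coin statements} are those conditional independence statements among the variables $[f]$ that are true when $a,b,c,v,w$ are independent fair coins and $[f]=f(a,b,c,v,w)$.
\end{Def}

This is a finite list. Conditional independence is preserved by independent products, so the list also holds in the \emph{sequence model}. There $a,b,c,v,w$ are independent infinite sequences of fair coins, and each $f$ is applied coordinatewise. The next result says that all other models look similar. Recall that a ring is \emph{Boolean} if $x^2=x$ for all its elements.

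\begin{Prp}[Rigidity]\label{prp:rigid}
Let random variables $([f])_{f\in\Fcal}$ satisfy the coin statements. Then there are a compact metrizable Boolean ring $\Ab$ with identity and independent Haar distributed random variables $\alpha,\beta$ in $\Ab$ such that, up to null sets:
\[ \sigma(\alpha)=\sigma([a]),\qquad \sigma(\beta)=\sigma([b]),\qquad \sigma(\alpha\beta,\beta)=\sigma([ab],[b]). \]
\end{Prp}

\subsection{The Rule}

\begin{Def}[The rule $\Rule$]\label{def:R}
The variables of $\Rule$ are the $[f]$, $f\in\Fcal$, and three more variables $X$, $H$, $Z$. Its premises are:
\begin{enumerate}[label=(R\arabic*)]
\item the coin statements;
\item $[b]\Indep (X,Z)$;
\item $[b]\Indep ([a],H)$;
\item $X\Indep X\mid [a],H$;
\item $(H,[ab])\Indep(H,[ab])\mid Z,[b]$.
\end{enumerate}
Its conclusion is $X\Indep X\mid Z$.
\end{Def}

\begin{Rem}[How to read the rule]
In the sequence model, $[ab]$ shows $[a]$ at the positions where $[b]$ equals $1$. For every $j$ there is a positive chance that this includes the first $j$ positions. On that event $(Z,[b])$ predicts $X$ well, by (R4) and (R5), and by (R3) the error is uniformly small once $j$ is large. By (R2), neither conditioning on the event nor knowing $[b]$ can help to predict $X$ from $Z$. So $Z$ determines $X$. How large $j$ must be depends on the joint law of $[a]$ and $H$, and the premises give no bound on it.
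\end{Rem}

\begin{Thm}[The rule holds for random variables]\label{thm:sound}
The rule $\Rule$ is valid and sound.
\end{Thm}

\begin{Thm}[The rule fails for non-stochastic inputs]\label{thm:fail}
There are compact metrizable value spaces for the variables of $\Rule$, with $X\in\{0,1\}$, and a non-empty convex Borel set $\Mcal$ of joint laws such that:
\begin{enumerate}
\item every Markov kernel with values in $\Mcal$ satisfies all premises of $\Rule$ transitionally;
\item there is no Borel function $g$ with $g(Z)=\E_\mu[X|Z]$, $\mu$-almost surely, for all $\mu\in\Mcal$.
\end{enumerate}
In particular, no kernel whose range is $\Mcal$ obeys $\Rule$.
\end{Thm}

Proposition~\ref{prp:rigid} and Theorem~\ref{thm:sound} are proven in Appendix~\ref{app:sound}, and Theorem~\ref{thm:fail} in Appendix~\ref{app:fail}. By point 2.\ the failure is not caused by asking for a kernel. There is not even a common version of one conditional expectation, which is all that sufficiency in the sense of \cite{HS49} would require here.

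\section{Applications to Statistical Theory and Graphical Models}
\label{sec:appl}

A statistic is \emph{Bayes sufficient}, a notion going back to \cite{Kol42}, if under every prior the posterior depends on the data only through it.

\begin{Cor}[Bayes sufficiency is sufficiency]\label{cor:suff}
Let $\Pk(X|\Theta)$ be a Feller kernel on a $\sigma$-compact metrizable parameter space, and let $S=S(X)$ be a continuous statistic. Then $S$ is sufficient if and only if it is Bayes sufficient.
\end{Cor}
\begin{proof}
Bayes sufficiency says that $X\Indep\Theta\mid S$ under every prior. The law of $(X,S)$ is continuous in the parameter. So Theorem~\ref{thm:priors} applies with constant $Y$.
\end{proof}

\begin{Cor}[Markov properties transfer]\label{cor:markov}
Let $X_J=(X_j)_{j\in J}$ be finitely many inputs in $\sigma$-compact Polish spaces. Let $X_V=F(X_J,E)$, where the noise $E$ has a fixed law and $F$ is Borel and continuous in its first argument. Write $\Kk(X_V|X_J)$ for the resulting kernel, and let $A,B,C\subseteq J\cup V$. Then $X_A\TCI X_B\mid X_C$ holds if and only if
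\[ X_A\Indep (X_B,X_J)\mid X_C \]
holds whenever $X_J$ is a random vector independent of $E$.
\end{Cor}
\begin{proof}
By dominated convergence the law of $(X_J,X_V)$ is continuous in the input. Apply Theorem~\ref{thm:priors}.
\end{proof}

Here $F$ may be the solution map of structural equations with cycles and latent confounders. Any Markov property of such a model that is known for random, arbitrarily dependent inputs therefore yields Markov kernels for non-stochastic inputs. It does not matter how that Markov property was proven.

\section{Comparison to Earlier Results}
\label{sec:comp}

\subsection{Extended Conditional Independence}

Constantinou and Dawid \cite{CD17} use a prior to deduce the separoid rules for discrete regime spaces. They treat discrete variables and dominating regimes by other arguments. The relation $\BCI$ is the shifted form of the relation of \cite{FM20}, as it is presented in \cite{For21}, for the family of all priors. In \cite{For21} it is identified with $\TCI$ for countable discrete inputs, and a witness is computed from one prior under a domination hypothesis. Chen \cite{Che26} cautions against reducing statements with non-stochastic variables to stochastic ones. Theorem~\ref{thm:main} shows for which input spaces the reduction through all priors is correct.

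The separoid rules and the global Markov property of \cite{For21} need no continuity, so our results do not replace them for general measurable kernels. By Corollary~\ref{cor:borel}, no theorem in that generality can cover all sound rules.

\subsection{Sufficiency Without Domination}

The closest precursor of Theorem~\ref{thm:priors} is due to Mauldin, Preiss and von Weizs\"acker \cite{MPW83}. They show that a continuous, orthogonality preserving kernel on a $\sigma$-compact space allows the parameter to be recovered exactly from the data, and that this fails for general kernels. The hypothesis of $\sigma$-compactness thus comes from their work. Their conclusion corresponds to the case $X=T$ of our theorem, in which the kernel to be found is deterministic. We are not aware of an earlier result for general conditional distributions. Other conditions on undominated experiments are studied in \cite{Ram82}. The dependence of a kernel on the prior also appears in the comparison of experiments, see \cite{FGPR23}.

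The Baire category argument in Lemma~\ref{lem:blackwell} is Blackwell's \cite{Bla80}, and it underlies the example in \cite{BR82}. What is new in Section~\ref{sec:counter} is that this obstruction arises as the conclusion of a finite valid rule, all of whose premises have Borel witnesses.

\subsection{Methods}

Our proof of Theorem~\ref{thm:priors} borrows from the theory of calibrated forecasts \cite{FV98}. It uses a minimax argument in the spirit of \cite{Har22} and a martingale argument in the spirit of \cite{Daw82}. Recovering a group from independence and dependence relations is an established technique, see \cite{Her95,Mat99,Li22,KY22}. These works concern relations or discrete variables. Proposition~\ref{prp:rigid} treats arbitrary laws and also recovers a multiplication with identity.

\section{Discussion}
\label{sec:disc}

For continuous models with finite-dimensional inputs, the whole calculus of conditional independence is available for non-stochastic variables, and every conclusion comes with its Markov kernel. For function-valued inputs, and for measurable models in general, validity for random variables is not enough.

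Several questions remain. The rule $\Rule$ has $259$ variables, and we have not tried to minimize this number. What is the smallest sound rule that fails to transfer? The rules obeyed by \emph{all} Markov kernels between standard Borel spaces form a proper subclass of the sound rules that contains the separoid rules. We do not have a description of this class. Finally, the proof of $\Rule$ relies on events of very small probability. This suggests asking whether a sound rule must transfer when approximate premises imply an approximate conclusion, uniformly over all distributions.

\appendix

\section{Proofs - From Priors to Markov Kernels}
\label{app:priors}

In the two lemmas below we assume the hypotheses of Theorem~\ref{thm:priors} and $X\BCI Y\mid Z$. Write $\Tcal=\bigcup_n C_n$ with compact sets $C_n$ on which $t\mapsto\Kk_t(X,Z)$ is continuous. A map that is continuous on each of finitely many closed sets is continuous on their union. So we may take the $C_n$ increasing.

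\begin{Lem}[Calibration]\label{lem:calib}
Let $f:\Xcal\to[0,1]$ and $h_1,\dots,h_m:\Zcal\to[0,1]$ be continuous, and let $n\in\N$ and $\varepsilon>0$. Then there is a continuous $g:\Zcal\to[0,1]$ with:
\[ \bigl|\E_t\bigl[(f(X)-g(Z))\,h_j(Z)\bigr]\bigr|<\varepsilon\qquad\text{for all } t\in C_n,\ j\le m. \]
\end{Lem}
\begin{proof}
For Borel $g:\Zcal\to[0,1]$ denote the expectation in the display by $\Psi_g(t,j)$. The functions $\Psi_g$ with continuous $g$ form a convex set of continuous functions on the compact space $C_n\times\{1,\dots,m\}$. Suppose that this set misses the open $\varepsilon$-ball around $0$. By the theorems of Hahn--Banach and Riesz there is then a finite signed measure $\rho$ with $\int\Psi_g\,d\rho\ge1$ for all continuous $g$.

Let $\pi$ be the normalized image of $|\rho|$ on $C_n$. Take $\Qk_\pi$ from Remark~\ref{rem:quant} and put $g^*(z):=\int f(x)\,\Qk_\pi(dx|z)$. Then $\Psi_{g^*}=0$ holds $|\rho|$-almost everywhere. For every continuous $g$ we get:
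\[ 1\le\int|\Psi_g-\Psi_{g^*}|\,d|\rho|\le\|\rho\|\int\E_t\bigl|g(Z)-g^*(Z)\bigr|\,\pi(dt). \]
But $g^*$ is a limit of continuous $[0,1]$-valued functions in $L^1$ of the measure $\Kk(Z|T)\circ\pi$. This is a contradiction.
\end{proof}

\begin{Lem}[A common conditional expectation]\label{lem:common}
For every continuous $f:\Xcal\to[0,1]$ there is a Borel function $g_f:\Zcal\to[0,1]$ such that $g_f(Z)=\E_t[f(X)|Z]$ holds $\Kk_t$-almost surely for every $t\in\Tcal$.
\end{Lem}
\begin{proof}
\emph{Step 1: the construction.} Choose continuous functions $e_1,e_2,\dots$ from $\Zcal$ to $[0,1]$ that generate the Borel $\sigma$-algebra, each occurring infinitely often in the list. We define continuous $g_n:\Zcal\to[0,1]$ recursively. Given $g_1,\dots,g_{n-1}$, consider the $4^{n-1}$ products:
\begin{equation}\label{eq:tests}
h=\prod_{j<n}e_j'\,g_j',\qquad e_j'\in\{e_j,1-e_j\},\quad g_j'\in\{g_j,1-g_j\}.
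\end{equation}
By Lemma~\ref{lem:calib} we can choose $g_n$ such that:
\begin{equation}\label{eq:calib}
\sum_h\bigl|\E_t\bigl[(f(X)-g_n(Z))\,h(Z)\bigr]\bigr|\le2^{-n}\qquad\text{for all } t\in C_n.
\end{equation}
Put $g_f:=\limsup_n\frac1n\sum_{j\le n}g_j$. This function does not depend on $t$.

\emph{Step 2: a filtration.} Fix $t$ and let $(X,Z)$ have the law $\Kk_t(X,Z)$. Adjoin uniform variables $\omega_n,\omega_n'$ on $[0,1]$, independent of each other and of $(X,Z)$. Put:
\[ \xi_n:=\I[\omega_n<e_n(Z)],\qquad \eta_n:=\I[\omega'_n<g_n(Z)],\qquad \Gcal_n:=\sigma(\xi_j,\eta_j:j\le n). \]
By the law of large numbers every $e_j(Z)$ is measurable for $\Gcal_\infty:=\bigvee_n\Gcal_n$, up to null sets. Hence $\Gcal_\infty$ lies between $\sigma(Z)$ and the $\sigma$-algebra generated by $Z$ and the adjoined variables. Martingale convergence gives, almost surely:
\begin{equation}\label{eq:mart}
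\E[f(X)|\Gcal_n]\longrightarrow\E[f(X)|\Gcal_\infty]=\E_t[f(X)|Z].
\end{equation}

\emph{Step 3: convergence.} Given $(X,Z)$, the atoms of $\Gcal_{n-1}$ have the probabilities $h(Z)$ from \eqref{eq:tests}. So the left side of \eqref{eq:calib} is the $L^1$-norm of $\E[f(X)-\eta_n|\Gcal_{n-1}]$. Since $t\in C_n$ for all large $n$, these norms are summable. With \eqref{eq:mart} we obtain, almost surely:
\[ \E[\eta_n|\Gcal_{n-1}]\longrightarrow\E_t[f(X)|Z]. \]
The variables $\eta_n-\E[\eta_n|\Gcal_{n-1}]$ are bounded martingale differences. The variables $\eta_n-g_n(Z)$ are bounded, and given $Z$ they are independent and centered. The averages of both sequences therefore tend to $0$ almost surely. It follows that $\frac1n\sum_{j\le n}g_j(Z)\to\E_t[f(X)|Z]$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priors}]
One direction is Remark~\ref{rem:quant}. For the other, choose continuous functions $f_1,f_2,\dots:\Xcal\to[0,1]$ such that the Borel map
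\[ \Phi:\Pcal(\Xcal)\to[0,1]^\N,\qquad \mu\mapsto\Bigl(\int f_i\,d\mu\Bigr)_i, \]
is injective. By the Lusin--Souslin theorem, an injective Borel map between Polish spaces has a Borel image and a Borel inverse, see \cite{Kec95} 15.1. Put $\Qk(X|Z=z):=\Phi^{-1}\bigl((g_{f_i}(z))_i\bigr)$ where this is defined, and use a fixed probability measure elsewhere. This is a Markov kernel.

Fix $t$. The prior $\delta_t$ gives a kernel $\Qk_t$ that satisfies \eqref{eq:fact} at $t$. It is a regular conditional distribution of $X$ given $Z$ under $\Kk_t$. By Lemma~\ref{lem:common} we have $\Phi(\Qk_t(X|Z=z))=(g_{f_i}(z))_i$ for $\Kk_t(Z)$-almost every $z$. So $\Qk=\Qk_t$ holds $\Kk_t(Z)$-almost everywhere, and $\Qk$ satisfies \eqref{eq:fact} at $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
Assume $X\BCI Y\mid Z$. Theorem~\ref{thm:priors} gives a kernel $\Qk$ that satisfies \eqref{eq:fact} on $\Tcal_0$. Let $s\in\Tcal$. The prior $\frac12(\pi_s+\delta_s)$ gives a kernel $\Qk'$ that satisfies \eqref{eq:fact} at $s$ and at $\pi_s$-almost every $t$. Both kernels are regular conditional distributions of $X$ given $Z$ under $\Kk\circ\pi_s$. They thus agree almost everywhere for $\Kk(Z|T)\circ\pi_s$, and hence for $\Kk_s(Z)$. So $\Qk$ satisfies \eqref{eq:fact} at $s$.
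\end{proof}

\section{Proofs - Rigidity and Soundness}
\label{app:sound}

We need a standard fact about Pexider's equation. On a compact group, ``almost everywhere'' refers to Haar measure. We call a map between abelian topological groups \emph{affine} if it is a continuous homomorphism plus a constant.

\begin{Lem}[Pexider's equation]\label{lem:pexider}
Let $\Ab$ be a compact metrizable abelian group and $\Gb$ a Polish abelian group. Let $F_1,F_2,F_3:\Ab\to\Gb$ be measurable, with $F_1(y)+F_2(z)=F_3(y+z)$ for almost all $(y,z)$. Then $F_1$ and $F_2$ agree almost everywhere with affine maps.
\end{Lem}
\begin{proof}
For every $d\in\Ab$ we have $F_1(y+d)-F_1(y)=F_2(z+d)-F_2(z)$ for almost all $(y,z)$. So both sides are almost everywhere equal to a constant $h(d)$. The map $h$ is additive. It is continuous because translation is continuous in measure. Each $F_i-h$, $i=1,2$, is invariant under every translation up to null sets, and is therefore almost everywhere constant by Fubini's theorem.
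\end{proof}

\subsection{Proof of Proposition~\ref{prp:rigid}}

We use the coin statements in two ways. If $f$ is a function of $f_1,\dots,f_m$, then $[f]$ is almost surely a Borel function of $[f_1],\dots,[f_m]$. And functions that are (conditionally) independent for fair coins give (conditionally) independent variables.

Let $\Fcal_0$ be the span of $a,b,c,ab,ac,bc$. Put $u:=v+w$ and $W:=([a],[b],[c])$. Every $[f]$ with $f\in\Fcal_0$ is a function of $W$. Write $\Scal_f$ for the value space of $[f]$, equipped with the law of $[f]$. Maps between these spaces are taken modulo null sets.

\medskip
\emph{Step 1: an abelian group.} We construct a Polish abelian group $\Gb$ of exponent $2$ and $\Gb$-valued random variables $\phi_f$, $f\in\Fcal_0$, such that:
\begin{equation}\label{eq:additive}
\phi_{f+g}=\phi_f+\phi_g,\qquad \sigma(\phi_f)=\sigma([f]).
\end{equation}

Let $s\in\{v,w,u\}$ and $f\in\Fcal_0$. Each of $[s]$ and $[s+f]$ is independent of $W$, and each is a function of $W$ and the other. So for almost every value $\omega$ of $W$, the function that expresses $[s+f]$ through $[s]$ is an isomorphism of probability spaces:
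\[ \theta^s_f(\omega):\Scal_s\to\Scal_{s+f},\qquad \theta^s_0(\omega)=\id. \]
For $f,g\in\Fcal_0$ write $[u+f+g]=m_{f,g}([v+f],[w+g])$, and put $m:=m_{0,0}$. The variables $[v]$, $[w]$, $W$ are mutually independent. Hence for almost every $\omega$:
\begin{equation}\label{eq:theta}
\theta^u_{f+g}(\omega)\,m(\xi,\eta)=m_{f,g}\bigl(\theta^v_f(\omega)\xi,\ \theta^w_g(\omega)\eta\bigr)\quad\text{for almost all }(\xi,\eta)\in\Scal_v\times\Scal_w.
\end{equation}
From now on $\omega$ ranges over a Borel set of full measure on which these finitely many assertions hold. Fix $\omega_0$ in this set and define automorphisms of $\Scal_s$ by:
\[ \psi^s_f(\omega):=\theta^s_f(\omega_0)^{-1}\,\theta^s_f(\omega),\qquad \phi_f(\omega):=\psi^u_f(\omega). \]

Call a triple $(\lambda_1,\lambda_2,\lambda_3)$ of automorphisms of $\Scal_v$, $\Scal_w$, $\Scal_u$ \emph{compatible} if $m(\lambda_1\xi,\lambda_2\eta)=\lambda_3\,m(\xi,\eta)$ almost everywhere. Compatible triples form a group, and the first two entries determine the third. Apply \eqref{eq:theta} at $\omega_0$ to the point $(\psi^v_f(\omega)\xi,\psi^w_g(\omega)\eta)$, and compare with \eqref{eq:theta} at $\omega$. This shows that
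\[ \bigl(\psi^v_f(\omega),\ \psi^w_g(\omega),\ \phi_{f+g}(\omega)\bigr) \]
is compatible. In particular, $(\psi^v_f(\omega),\id,\phi_f(\omega))$ and $(\id,\psi^w_g(\omega'),\phi_g(\omega'))$ are compatible for all $\omega,\omega'$. These two triples commute in their first two entries, so $\phi_f(\omega)$ and $\phi_g(\omega')$ commute. Taking $\omega'=\omega$ gives $\phi_f(\omega)\phi_g(\omega)=\phi_{f+g}(\omega)$. For $g=f$ this reads $\phi_f(\omega)^2=\id$.

The automorphism group of $\Scal_u$ is Polish in the weak topology. Let $\Gb$ be the closed subgroup generated by all $\phi_f(\omega)$. It is abelian of exponent $2$, and we write it additively. The maps $\phi_f$ are measurable by Fubini's theorem, and we regard them as random variables.

It remains to compare $\sigma$-algebras. Since $[u+f]$ is a function of $[u]$ and $[f]$, the map $\theta^u_f$, and with it $\phi_f$, is a function of $[f]$. Conversely, write $[f]=F([u],[u+f])$. For bounded Borel $h$ we have, almost surely:
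\[ h([f])=\int_{\Scal_u} h\bigl(F(\zeta,\theta^u_f(\omega_0)\,\phi_f\,\zeta)\bigr)\,d\zeta. \]
The right side is a Borel function of $\phi_f$. This proves \eqref{eq:additive}.

\medskip
\emph{Step 2: a compact subgroup.} Let $\mu_f$ be the law of $\phi_f$. For a non-zero linear form $\ell$ in $a,b,c$, let $\Ab_\ell$ be the closed subgroup of those elements of $\Gb$ whose translations preserve $\mu_\ell$. If $D$ is compact with $\mu_\ell(D)>\frac12$, then $\Ab_\ell\subseteq D+D$. So $\Ab_\ell$ is compact.

Suppose that each of $\ell$ and $\ell+f$ is independent of $f$ for fair coins. Conditioning on $\phi_f$ shows that the translate of $\mu_\ell$ by $\phi_f$ is almost surely equal to $\mu_{\ell+f}$. Hence $\mu_f$ is concentrated on one coset of $\Ab_\ell$.

This applies when $f=\ell'$ is another non-zero linear form, and gives $\Ab_{\ell'}\subseteq\Ab_\ell$. So all $\Ab_\ell$ are one group $\Ab$, and each $\mu_\ell$ is the Haar measure of a coset of $\Ab$. It also applies to the pairs $(f,\ell)=(ab,c)$, $(ac,b)$ and $(bc,a)$. We may therefore subtract constants from $\phi_f$ for the six basis elements $f$ of $\Fcal_0$, and extend additively, so that all $\phi_f$ take values in $\Ab$. This preserves \eqref{eq:additive}. The variables
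\[ x:=\phi_a,\qquad y:=\phi_b,\qquad z:=\phi_c \]
are then independent and Haar distributed on $\Ab$.

The group $\Ab$ has countably many characters. They take values in $\{\pm1\}$, are orthonormal in $L^2(\Ab)$, and together embed $\Ab$ into a product of copies of $\{\pm1\}$.

\medskip
\emph{Step 3: a multiplication.} Write $\phi_{ab}=p(x,y)$, $\phi_{ac}=q(x,z)$ and $\phi_{bc}=r(y,z)$ with Borel maps $p,q,r$. The identities
\[ ab+ac=a(b+c),\qquad ab+bc=b(a+c),\qquad ac+bc=c(a+b), \]
\[ a+ab+ac+bc=(a+b)(a+c) \]
show, by \eqref{eq:additive}, that almost everywhere:
\begin{equation}\label{eq:four}
\begin{aligned}
p+q&\text{ is a function of }(x,\,y+z), & p+r&\text{ is a function of }(y,\,x+z),\\
q+r&\text{ is a function of }(z,\,x+y), & x+p+q+r&\text{ is a function of }(x+y,\,x+z).
\end{aligned}
\end{equation}

Let $L^0$ be the Polish group of measurable maps $\Ab\to\Ab$, with convergence in measure. Suppose that a sequence of affine maps converges in $L^0$. Its composition with a given character is a sequence of signed characters that converges in $L^2$, and so is eventually constant. The affine maps are therefore closed in $L^0$, and for them convergence in measure is uniform convergence.

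By Lemma~\ref{lem:pexider} and the second relation in \eqref{eq:four}, the map $p(\cdot,y)$ is affine, as an element of $L^0$, for almost every $y$. By the same lemma with target $L^0$ and the first relation, $y\mapsto p(\cdot,y)$ agrees almost everywhere with an affine map $\Ab\to L^0$. By continuity all values of this map are affine. So $p$ has a jointly continuous version that is affine in each argument. The same holds for $q$ and $r$ by symmetry. We use these versions and write:
\begin{align*}
p(x,y)&=P(x,y)+p_1x+p_2y+p_0,\\
q(x,z)&=Q(x,z)+q_1x+q_2z+q_0,\\
r(y,z)&=R(y,z)+r_1y+r_2z+r_0.
\end{align*}
Here $P,Q,R$ are continuous and biadditive, the coefficients with index $1$ or $2$ are continuous endomorphisms, and those with index $0$ are constants.

By continuity, the four functions in \eqref{eq:four} are everywhere invariant under adding $(0,d,d)$, $(d,0,d)$, $(d,d,0)$ and $(d,d,d)$, respectively, to $(x,y,z)$. The first three invariances give, in this order:
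\[ Q=P,\ \ q_2=p_2;\qquad R(y,d)=P(d,y),\ \ r_2=p_1;\qquad R=Q,\ \ r_1=q_1. \]
So $P=Q=R$ is symmetric, and the six endomorphisms cancel in pairs. The fourth invariance, evaluated at the origin, now gives $d+3P(d,d)=0$. Writing $xy:=P(x,y)$, we have a continuous, commutative, biadditive multiplication on $\Ab$ with $dd=d$ for all $d$.

\medskip
\emph{Step 4: associativity and the identity.} Define endomorphisms of $\Ab$ by $M_yx:=xy$ and $L_y:=M_y+p_1$. For fair coins, $ab$ and $a+ab$ are independent given $b$, since one of them is then constant. So for almost every value of $y$ the variables $L_yx$ and $x+L_yx$ are independent. The support of their joint law is the image of the continuous map $x\mapsto(L_yx,\,x+L_yx)$, and this image is thus a product set. Hence for every $x$ there is an $x'$ with $L_yx'=L_yx$ and $x'+L_yx'=0$. Then $x'=L_yx$, and so $L_y^2x=L_yx$.

By continuity $L_y^2=L_y$ holds for all $y$. The case $y=0$ gives $p_1^2=p_1$, and therefore:
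\begin{equation}\label{eq:idem}
M_y^2+M_yp_1+p_1M_y=M_y\qquad\text{for all }y\in\Ab.
\end{equation}
Add the instances of \eqref{eq:idem} for $y$, $z$ and $y+z$. This gives $M_yM_z=M_zM_y$, that is, $(xy)z=(xz)y$. Together with commutativity we get:
\[ (xy)z=(yx)z=(yz)x=x(yz). \]
So $\Ab$ is a compact Boolean ring.

The closed sets $\{e\in\Ab: ex=x\}$, $x\in\Ab$, have the finite intersection property, because finitely many elements of a Boolean ring have a join. By compactness $\Ab$ has an identity $1$. Since $M_y^2=M_{yy}=M_y$, equation \eqref{eq:idem} says that $p_1$ commutes with every $M_y$. Thus $p_1x=p_1M_x1=x\,(p_11)$.

Put $\alpha:=x$ and $\beta:=y+p_11$. These are independent and Haar distributed, and $\phi_{ab}=\alpha\beta+p_2y+p_0$. The proposition follows from \eqref{eq:additive}. \qed

\subsection{Proof of Theorem~\ref{thm:sound}}

Assume (R1)--(R5) for random variables, and take $\Ab$, $\alpha$, $\beta$ from Proposition~\ref{prp:rigid}. List the characters of $\Ab$ as $\chi_1,\chi_2,\dots$, with repetitions if there are finitely many. Put:
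\[ O_j:=\{n\in\Ab:\ \chi_i(xn)=\chi_i(x)\text{ for all }x\in\Ab\text{ and }i\le j\}. \]
Multiplication is continuous, $\Ab$ is compact, and the characters take values in a discrete set. So $O_j$ is an open neighbourhood of $1$. The event $E_j:=\{\beta\in O_j\}\in\sigma([b])$ therefore has positive probability.

Let $F$ be a bounded Borel function of $X$, and put:
\[ F_j:=\E[F\mid\chi_1(\alpha),\dots,\chi_j(\alpha),H],\qquad G:=\E[F\mid Z]. \]
By (R4) and martingale convergence, $F_j\to F$ in $L^2$. On $E_j$ we have $\chi_i(\alpha)=\chi_i(\alpha\beta)$ for $i\le j$. So by (R5), $F_j$ agrees on $E_j$ with a function of $(Z,[b])$. By (R2) we have $G=\E[F\mid Z,[b]]$, which is the best such predictor of $F$ on every event in $\sigma(Z,[b])$. Hence:
\[ \Pb(E_j)\,\|F-G\|_2^2=\E\bigl[(F-G)^2\,\I_{E_j}\bigr]\le\E\bigl[(F-F_j)^2\,\I_{E_j}\bigr]=\Pb(E_j)\,\|F-F_j\|_2^2. \]
The first equality uses (R2), and the last uses (R3) and (R4). Divide by $\Pb(E_j)$ and let $j\to\infty$. We get $F=G$ almost surely. So $X$ is a function of $Z$, and $\Rule$ is valid.

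The shifted premises imply the unshifted ones. A function of $Z$ is independent of everything given $Z$, so the conclusion implies its shift. Thus $\Rule$ is also sound. \qed

\section{Proofs - Failure of Transfer}
\label{app:fail}

Here $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Bits and bit sequences are added and multiplied coordinatewise modulo $2$, and $\lambda$ is the law of a sequence of independent fair coins.

\subsection{Limits in Probability}

\begin{Lem}[Blackwell, \cite{Bla80}]\label{lem:blackwell}
For every Borel set $D\subseteq\{0,1\}^\N$ there are $x\in\{0,1\}$ and a random sequence $\zeta$ such that $\Pb(\zeta_k\ne x)\to0$, but $\I_D(\zeta)\neq x$ almost surely.
\end{Lem}
\begin{proof}
Borel sets have the Baire property. So there are a bit $x$ and a finite word $s$ such that $\{\I_D\ne x\}$ is comeager in the set of extensions of $s$. It contains $\bigcap_mO_m$, for decreasing open sets $O_m$ that are dense in the set of these extensions.

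Partition the positions after $s$ into consecutive non-empty intervals $J_1,J_2,\dots$, with a word $w_m$ on each $J_m$, so that every extension of $s$ that equals $w_m$ on $J_m$ lies in $O_m$. This can be done recursively. At stage $m$ there are finitely many ways to fill the earlier intervals, and by density we can lengthen $w_m$ to handle each of them in turn.

Let $\zeta$ begin with $s$. Independently for each $m$, let it equal $w_m$ on $J_m$ with probability $1/m$, and let it be constantly $x$ on $J_m$ otherwise. Then $\Pb(\zeta_k\neq x)\le1/m$ for $k\in J_m$. By the Borel--Cantelli lemma, $w_m$ is chosen for infinitely many $m$, so $\zeta\in\bigcap_mO_m$ almost surely.
\end{proof}

\begin{Lem}[Equalizing the marginals]\label{lem:equal}
Let $\zeta$ be a random bit sequence with $\Pb(\zeta_k\ne x)\to0$. On an extension of the probability space there are identically distributed variables $L_1,L_2,\dots$ in $\N_0$, and an event $E$ of probability $\frac12$ independent of $\zeta$, such that on $E$ we have for all $k$:
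\[ \zeta_k=x\implies L_k=0,\qquad\qquad \zeta_k\ne x\implies L_k>k. \]
\end{Lem}
\begin{proof}
Put $p_k:=\Pb(\zeta_k\neq x)$. Since $p_k\to0$, there is a probability measure $\nu$ on $\N_0$ with $\nu(\{0\})=\frac12$ and $\nu(\{j:j>k\})=\frac12\sup_{i\ge k}p_i$ for all $k\ge1$. Let $\nu_k$ be $\nu$ conditioned on $\{j:j>k\}$, or arbitrary if $p_k=0$. Then $(1-p_k)\delta_0+p_k\nu_k\le2\nu$, so
\[ \nu_k':=2\nu-(1-p_k)\delta_0-p_k\nu_k \]
is a probability measure. Let $E$ be given by an independent fair coin. On $E$, put $L_k=0$ if $\zeta_k=x$, and draw $L_k$ from $\nu_k$ otherwise. Outside $E$, draw $L_k$ from $\nu_k'$. Every $L_k$ then has the law $\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}

\emph{Step 1: the set $\Mcal$.} The variables take values as follows:
\[ [f]\in\{0,1\}^\N,\quad X\in\{0,1\},\quad H\in\{0,1\}^{\N_0},\quad Z\in\{0,1\}^\N\times\{0,1\}^\N\times\prod_{k\in\N}\{0,\dots,k\}. \]
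Partition $\N$ into blocks $I_1,I_2,\dots$ with $|I_j|=j$. For a bit sequence $y$ put $\prt_j(y):=\sum_{i\in I_j}y_i$. Call the block $I_j$ \emph{full} in a bit sequence $n$ if $n_i=1$ for all $i\in I_j$. Since $\sum_j2^{-j}<\infty$, $\lambda$-almost every $n$ has only finitely many full blocks. Let $k(n)$ be the largest index of a full block, and put $k(n):=1$ if there is no largest one.

Define Borel maps $\gamma$ and $\kappa$ by:
\begin{align*}
\gamma(y,h)&:=h_0+\I\bigl[h_j\neq\prt_j(y)\text{ for some }j\ge1\bigr],\\
\kappa\bigl((y,\zeta,l),n\bigr)&:=\Bigl(\bigl(\zeta_{k(n)},\prt_1(y),\prt_2(y),\dots\bigr),\ yn+d\Bigr).
\end{align*}
Here $d$ is the unit sequence at the first position of $I_j$ if $j:=l_{k(n)}$ is positive and $I_j$ is full in $n$. Otherwise $d=0$.

Let $\Mcal$ be the set of all joint laws under which:
\begin{enumerate}[label=(M\arabic*)]
\item $([f])_{f\in\Fcal}$ has the law of the sequence model;
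\item $[b]$ is independent of $(X,Z)$, and $[b]$ is independent of $([a],H)$;
\item $X=\gamma([a],H)$ and $(H,[ab])=\kappa(Z,[b])$ almost surely.
\end{enumerate}
The law of $[b]$ is fixed to be $\lambda$, so (M1) and (M2) are closed linear conditions. Condition (M3) says that a fixed Borel set has measure one. Hence $\Mcal$ is convex and Borel.

For all laws in $\Mcal$ the premises of $\Rule$ have the same witnesses. For (R1) they are the conditional distributions of the sequence model. For (R2) and (R3) the witness is $\lambda$. For (R4) and (R5) they are the Dirac kernels of $\gamma$ and $\kappa$. This proves point 1.

\medskip
\emph{Step 2: elements of $\Mcal$.} Let $x\in\{0,1\}$, and let $L_1,L_2,\dots$ be any identically distributed variables in $\N_0$, however dependent. Let $U^0$ and $N$ have the law $\lambda$, with $U^0$, $N$ and $(L_k)_k$ mutually independent. Put $L:=L_{k(N)}$ and:
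\begin{align*}
X&:=x,\\
H&:=\bigl(x+\I[L\ge1],\ \prt_1(U^0),\ \prt_2(U^0),\dots\bigr),\\
Z&:=\bigl(U^0,\ (x+\I[L_k\ge1])_k,\ (L_k\cdot\I[L_k\le k])_k\bigr).
\end{align*}
If $L=0$, put $U:=U^0$. If $L\ge1$, obtain $U$ from $U^0$ by flipping one bit in the block $I_L$. We flip the first position of the block at which $N$ is $0$, or its first position if the block is full in $N$. Finally take $a:=U$ and $b:=N$, add independent coin sequences $c,v,w$, and define all $[f]$ coordinatewise.

We check that the resulting law lies in $\Mcal$. Given $N$, the variable $L$ has the common law of the $L_k$, and $U$ has the law $\lambda$ and is independent of $L$. So $(U,L)$ is independent of $N$, which gives (M1). Moreover:
\[ H_0=x+\I[L\ge1],\qquad H_j=\prt_j(U)+\I[L=j]\quad(j\ge1). \]
Hence $(U,H)$ is independent of $N$, and $\gamma(U,H)=x$. The pair $(X,Z)$ is independent of $N$ by construction. This gives (M2) and the first half of (M3).

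The first component of $\kappa(Z,N)$ is $H$ by definition. For the second, note that $UN=U^0N$ unless $L\geq 1$ and $I_L$ is full in $N$. In that case $L\le k(N)$ almost surely, so the third component of $Z$ has the entry $L$ at the position $k(N)$. Conversely, a positive entry at that position equals $L$. So in all cases $UN=U^0N+d$, which completes (M3).

\medskip
\emph{Step 3: there is no common version.} Suppose that $g$ is as in point 2. Then $g(Z)=x$ almost surely under each law from Step 2. Consider the Borel set:
\[ D:=\Bigl\{\zeta\in\{0,1\}^\N:\ \lambda\bigl(\{y: g(y,\zeta,0)=1\}\bigr)>\tfrac12\Bigr\}. \]
Take $x$ and $\zeta$ from Lemma~\ref{lem:blackwell}, and then $(L_k)_k$ and $E$ from Lemma~\ref{lem:equal}. Carry out Step 2 with $U^0$ and $N$ independent of all these. On $E$ we have $Z=(U^0,\zeta,0)$. Since $E$ has positive probability and is independent of $(U^0,\zeta)$, we get $g(U^0,\zeta,0)=x$ almost surely. By Fubini's theorem $\I_D(\zeta)=x$ almost surely. This contradicts Lemma~\ref{lem:blackwell} and proves point 2.

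Finally, let a kernel have the range $\Mcal$. A witness $\Qk(X|Z)$ for the conclusion of $\Rule$ would give the common version $g(z):=\Qk(X=1|Z=z)$. So the premises hold and the conclusion fails. \qed

\section{Proofs - The Main Results}
\label{app:main}

We use three classical theorems.
\begin{enumerate}[label=(\alph*)]
\item A Polish space that is not $\sigma$-compact has a closed subspace homeomorphic to $\N^\N$ (Hurewicz, see \cite{Kec95} 7.10).
\item Every non-empty Borel subset of a Polish space is a continuous image of $\N^\N$, see \cite{Kec95} 13.7.
\item A continuous map from a closed subset of a metrizable space into a locally convex space has a continuous extension to the whole space, with values in the convex hull of its image, see \cite{Dug51}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1.\ $\Rightarrow$ 2.\ is Theorem~\ref{thm:priors}.

2.\ $\Rightarrow$ 3. Let a Feller kernel $\Kk(X_V|T)$ satisfy the premises of a sound rule. By Remark~\ref{rem:quant} the shifted premises hold under every prior. So the shifted conclusion holds under every prior, which is the relation $\BCI$ for the conclusion. The map $t\mapsto\delta_t\otimes\Kk_t$ is continuous, so 2.\ applies also when $\tau$ occurs in the conclusion. It gives the relation $\TCI$.

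3.\ $\Rightarrow$ 4.\ holds by Theorem~\ref{thm:sound}.

4.\ $\Rightarrow$ 1. Suppose that $\Tcal$ is not $\sigma$-compact. By (a) and (b) there is a continuous map from a closed subset of $\Tcal$ onto the set $\Mcal$ of Theorem~\ref{thm:fail}. Regard $\Mcal$ as a convex subset of the locally convex space of signed measures with the weak$^*$ topology. By (c) the map extends to a continuous map from $\Tcal$ onto $\Mcal$. This is a Feller kernel, and it does not obey $\Rule$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Sound rules are obeyed by Theorem~\ref{thm:main}. Conversely, let a rule be obeyed by all Feller kernels on compact metrizable spaces. Let random variables $(X_V,T)$ satisfy its shifted premises, and disintegrate their law as $\Kk(X_V|T)\otimes\pi(T)$. By Remark~\ref{rem:quant}, each premise has a kernel that satisfies the corresponding factorization for $\pi$-almost every $t$.

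By Lusin's theorem there are increasing compact sets $C_n$ with $\pi(C_n)\to1$, on which $t\mapsto\Kk_t$ is continuous and all these factorizations hold. The restriction of $\Kk$ to $C_n$ is then a Feller kernel that satisfies the premises transitionally. (A witness with $T$ among its outputs charges only $C_n$ in that coordinate, outside a set that is null for every $t\in C_n$, and it can be modified on this set.) So the restriction satisfies the conclusion $(A,B,C)$.

Let $f$ be a bounded Borel function and put $F:=\E[f(X_A)\mid X_B,T,X_C]$. By what we have shown, there are Borel functions $g_n$ with $F=g_n(X_C)$ almost surely on $\{T\in C_n\}$. Hence $g_n(X_C)\to F$ almost surely, and $F$ is almost surely a function of $X_C$. This is the shifted conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
A countable standard Borel space is a $\sigma$-compact Polish space in the discrete topology, and every kernel on it is Feller. So Theorem~\ref{thm:main} applies. An uncountable standard Borel space is Borel isomorphic to $\N^\N$. By (b) it admits a Borel map onto $\Mcal$, and this Markov kernel does not obey the sound rule $\Rule$.
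\end{proof}

\end{document}
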